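\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,vmargin={3.2cm,3.2cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[font=small,labelfont=bf,margin=1cm]{caption}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\map}{\mathfrak{m}}
\newcommand{\slice}{\mathfrak{s}}
\newcommand{\ladder}{\mathfrak{l}}
\newcommand{\intersec}{\operatorname{i}}
\newcommand{\chords}{\mathcal{C}}
\newcommand{\maps}{\mathcal{M}}
\newcommand{\slices}{\mathcal{S}}
\newcommand{\walks}{\mathcal{P}}
\newcommand{\hist}{\mathcal{H}}
\newcommand{\Close}{\mathsf{Close}}
\newcommand{\cls}[1]{\langle #1\rangle}
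\newcommand{\interval}[1]{[\![#1]\!]}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{\bf Double-scaled SYK from slices of planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budd recently proved that, for the face weights of the matrix model associated with the double-scaled Sachdev--Ye--Kitaev model, the bipartite planar maps having the boundary metric of a given chord diagram have total weight $q$ to the number of its crossings.
We give a short and elementary proof.
We cut the maps into slices along leftmost geodesics and show that, as far as boundary distances can tell, a slice may be replaced by a ladder with weight $q$ per square.
Gluing ladders produces each chord diagram exactly once.
The argument needs no orthogonal polynomials, $q$-Stirling numbers or $q$-series summations.
\end{abstract}

\begin{figure}[h!]
\centering
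\begin{tikzpicture}[v/.style={fill=white,inner sep=2pt,font=\small}]
  \begin{scope}
    \node[v] (o) at (0,0) {$\emptyset$};
    \node[v] (a1) at (0,-0.9) {$1$};
    \node[v] (a2) at (-1.5,-1.6) {$12$};
    \node[v] (a3) at (-1.5,-2.6) {$123$};
    \node[v] (a4) at (-1.5,-3.6) {$1234$};
    \node[v] (b2) at (0,-1.9) {$13$};
    \node[v] (b3) at (0,-2.9) {$134$};
    \draw (o)--(a1)--(a2)--(a3)--(a4) (a1)--(b2)--(b3) (a3)--(b2);
    \draw[ultra thick] (a4)--(b3);
  \end{scope}
  \begin{scope}[xshift=5.5cm]
    \node[v] (p0) at (0,0) {$\emptyset$};
    \node[v] (p1) at (-1.5,-1) {$1$};
    \node[v] (p2) at (-1.5,-2.6) {$12$};
    \node[v] (p3) at (0,-3.6) {$123$};
    \node[v] (p4) at (1.5,-2.6) {$23$};
    \node[v] (p5) at (1.5,-1) {$3$};
    \node[v] (c) at (0,-1.6) {$2$};
    \draw (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p0) (c)--(p0) (c)--(p2) (c)--(p4);
    \draw[red,dashed,thick,rounded corners] (-0.75,-0.5)--(-0.75,-2.1)--(0.75,-3.1);
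    \draw[red,dashed,thick,rounded corners] (-1.5,-1.8)--(0,-0.8)--(1.5,-1.8);
    \draw[red,dashed,thick,rounded corners] (-0.75,-3.1)--(0.75,-2.1)--(0.75,-0.5);
  \end{scope}
\end{tikzpicture}
\caption{Left: the ladder $\ladder_{4,2}$, which removes the element $2$ from $\{1,2,3,4\}$. Its base is drawn thick. Right: the map glued from the history $\emptyset,1,12,123,23,3,\emptyset$, with the corresponding chord diagram $\{\{1,4\},\{2,5\},\{3,6\}\}$ dashed.\label{fig:ladder}}
\end{figure}

\section{Introduction}

In the double-scaled Sachdev--Ye--Kitaev model (\emph{DSSYK}), the moments of the Hamiltonian are sums over chord diagrams with a weight $q$ per crossing \cite{BNS,BINT}.
The number of chords separating two points of the circle plays the role of a geodesic length in the gravitational dual \cite{Lin}.
Jafferis, Kolchmeyer, Mukhametzhanov \& Sonner \cite{JKMS} found a one-matrix model with the same moments at large $N$, and hence a model of planar maps, the \emph{ETH planar map model}, with the same partition function.
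Budd \cite{Budd} discovered that much more is true: the graph distances between all pairs of boundary vertices of the map have the same joint law as the chord numbers.

To our knowledge Budd's proof is the only one so far.
It rests on Tutte's edge deletion and a detailed analysis of what an extra edge does to a chord diagram.
He asked for a simpler proof that groups the maps so as to exhibit the cancellations between them \cite[Sec.~1.2]{Budd}.

The purpose of this work is to give a simpler proof by using a different recursion, the slice decomposition of Bouttier \& Guitter \cite{BG} (see also \cite[Ch.~2]{Bouttier}).
That slices are relevant is suggested by known results.
Their generating functions are the coefficients in the continued fraction of the disk function \cite{BG}, and for chord diagrams these coefficients are the $q$-numbers $1+q+\cdots+q^{h-1}$ \cite{Touchard}.
In the language of Lanczos coefficients, this link between DSSYK and two-point distances in maps has recently been discussed by Qu \cite{Qu}.
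We show that each term $q^j$ stands for one specific slice, a ladder with $j$ squares, and that this remains correct when all boundary distances are recorded.

\subsection{Main result}

We follow the notation of \cite{Budd} and write $\interval{a,b}=\{a,a+1,\ldots,b\}$, which is empty if $b<a$.
Let $\chords_{2n}$ be the set of \emph{chord diagrams} of size $2n$, that is, partitions of $\interval{1,2n}$ into pairs.
Two pairs of numbers \emph{cross} if their elements alternate.
For $\chi\in\chords_{2n}$, let $\intersec(\chi)$ count the crossing pairs of chords, and for $a,b\in\interval{\tfrac12,2n-\tfrac12}$ let $d_\chi(a,b)$ count the chords that cross $\{a,b\}$.

Let $\maps_{2n}$ be the set of bipartite planar maps with an outer face of degree $2n$ and a root corner in that face.
The outer corners of $\map\in\maps_{2n}$ are numbered $\tfrac12,\ldots,2n-\tfrac12$ counterclockwise from the root corner.
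The \emph{boundary metric} $d_\map(a,b)$ is the graph distance between the corners $a$ and $b$.
We put
\[
  \maps_\chi=\{\map\in\maps_{2n}: d_\map=d_\chi\}.
\]
In \cite{Budd} it is shown that every map lies in one of these sets, and $\chi$ is called its geodesic chord diagram. We will not need this fact.

The weight $w(\map)$ of a map is the product of $t_{\deg f}$ over its inner faces $f$.
In the ETH model the face weights $t_{2p}=t_{2p}(q)\in\mathbb{Q}[[q]]$ are defined by
\begin{equation}
  V_q'(x)=x-\sum_{p\geq1}t_{2p}\,x^{2p-1}
  =2\sqrt{1-q}\,\sum_{\ell\geq1}(-1)^{\ell-1}q^{\binom{\ell}{2}}\,T_{2\ell-1}\Big(\frac{\sqrt{1-q}}{2}\,x\Big),
  \label{eq:potential}
\end{equation}
where the Chebyshev polynomials are given by $2T_m(\frac{u+1/u}{2})=u^m+u^{-m}$.

\begin{theorem}[{Budd \cite[Theorem~1]{Budd}}]\label{thm:main}
For every chord diagram $\chi$ we have, as formal power series in $q$,
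\[
  F(\mathbf{t}(q);\chi)\coloneqq\sum_{\map\in\maps_\chi}w(\map)=q^{\intersec(\chi)}.
\]
\end{theorem}

\paragraph{Formal series.}
Let $v_p=\delta_{p,1}-t_{2p}$ be the coefficient of $x^{2p-1}$ in $V_q'(x)$.
Only the terms $\ell\geq p$ of \eqref{eq:potential} contribute to $v_p$, and $V_0'(x)=x$. Therefore
\begin{equation}
  v_p=O\big(q^{\binom p2}\big)\quad\text{and}\quad t_{2p}=O(q)\qquad\text{for all }p\geq1.\label{eq:order}
\end{equation}
So at fixed perimeter finitely many maps contribute to each power of $q$.
All sums and limits below are taken coefficient by coefficient.

\subsection{Questions}

\begin{enumerate}[1.]
  \item In our proof the terms that cancel are collected into explicit groups (Proposition~\ref{prop:ladders}), but the vanishing of each group comes from a short computation (Lemma~\ref{lem:weights}). \emph{Can this computation be replaced by a sign-reversing involution?}
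  \item Maps with two boundaries are obtained by gluing the two sides of a slice to each other \cite[Ch.~2]{Bouttier}, and \eqref{eq:general} below determines the boundary metrics of all slices. \emph{Does this lead to a version of Theorem~\ref{thm:main} on the cylinder, as asked for in \cite{Budd}?}
\end{enumerate}

\subsection{Idea of the proof and outline}

In Section~\ref{sec:slices} we recall the slice decomposition, with proof, and note that it respects boundary metrics.
This gives an equation with a unique solution for the weighted sum of slices.
In Section~\ref{sec:ladders} we introduce the candidate solution, a sum of ladders.
A gluing of ladders is described by a set that gains or loses one element at a time, and its distances are sizes of symmetric differences.
As a result, the boundary metric of a term in the equation depends only on which of the initial elements get lost.
The other initial elements are spectators.
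Erasing them reduces the equation to its scalar version, in which the metric is forgotten (Section~\ref{sec:identity}).
The scalar version is checked in Section~\ref{sec:weights}, and the theorem follows in Section~\ref{sec:proof}.

From \cite{Budd} we keep the plan of refining a recursion by the boundary metric and verifying a guessed solution.
We no longer need the classification of chord diagrams with a given image under a shortcut, their enumeration by $q$-Stirling numbers, the $q$-Hermite expansion of the potential, or $q$-Stirling inversion \cite[Secs.~2.2 and 3.1--3.3]{Budd}.
The multiplication of boundary metrics under gluing is in the spirit of Tiskin's min-plus products \cite{Tiskin}.
Other borrowed ideas are credited where they appear, but no result is used without proof.

\section{Slices and ladders}

\subsection{The slice decomposition with boundary metrics}\label{sec:slices}

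A \emph{walk} is a sequence $\omega=(\omega_0,\ldots,\omega_m)$ of nonnegative integers with $m\geq1$ steps, each equal to $\pm1$.
Let $\walks_m(a,b)$ be the set of $m$-step walks from $a$ to $b$.

The \emph{depth} of a vertex in a bipartite map is its distance to the root vertex $o$.
Each edge joins two consecutive depths, and we call it a \emph{parent edge} of its deeper endpoint.
A \emph{slice with profile $\omega$} is a bipartite map with the following two properties.
\begin{itemize}
  \item Read counterclockwise from the root corner, the outer contour consists of a \emph{left side} with depths $0,1,\ldots,\omega_0$, a \emph{base} with depths $\omega_0,\omega_1,\ldots,\omega_m$, and a \emph{right side} with depths $\omega_m,\omega_m-1,\ldots,0$.
  \item Each vertex other than $o$ on the right side has only one parent edge. In other words, the right side is the unique geodesic between its ends.
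\end{itemize}
The contour may visit a vertex or an edge more than once.
Let $\slices(\omega)$ be the set of slices with profile $\omega$.
A slice whose sides have length zero is just a map, so
\begin{equation}
  \maps_{2n}=\bigsqcup_{\omega\in\walks_{2n}(0,0)}\slices(\omega)\qquad\text{for }n\geq1.\label{eq:mapsareslices}
\end{equation}
The path with $h\geq1$ edges, rooted at one end, can be viewed both as a slice $\mathfrak{u}_h\in\slices(h-1,h)$ and as a slice $\mathfrak{e}_h\in\slices(h,h-1)$.

We use two operations.
If $\omega$ ends where $\omega'$ starts, the \emph{gluing} $\slice\slice'$ of $\slice\in\slices(\omega)$ and $\slice'\in\slices(\omega')$ is obtained by identifying the right side of $\slice$ with the left side of $\slice'$.
If $\omega\in\walks_{2p-1}(h,h-1)$, the \emph{closure} $\Close(\slice)$ of $\slice\in\slices(\omega)$ is obtained by joining the two ends of the base by a new edge, which together with the base bounds a new inner face of degree $2p$.

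\begin{proposition}[Slice decomposition \cite{BG,Bouttier}]\label{prop:slices}
Let $h\geq1$ and let $\omega\omega'$ be a concatenation of two walks.
\begin{enumerate}[(i)]
  \item Gluing is a bijection $\slices(\omega)\times\slices(\omega')\to\slices(\omega\omega')$.
  \item $\slices(h-1,h)=\{\mathfrak{u}_h\}$.
  \item Closure is a bijection from the slices with profile in $\bigcup_{p\geq1}\walks_{2p-1}(h,h-1)$ to $\slices(h,h-1)\setminus\{\mathfrak{e}_h\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The depth is the only function on the vertices that vanishes at $o$, changes by $\pm1$ along edges, and decreases along some edge out of every vertex other than $o$.
These properties survive each operation below, so depths never change.

(i) Gluing gives no new parent edge to a vertex of $\slice'$, so $\slice\slice'\in\slices(\omega\omega')$.
The seam is a path of parent edges from the base corner $x$ where $\omega$ ends to the root corner, and none of its vertices has a parent edge to the left of it.
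Any slice in $\slices(\omega\omega')$ contains exactly one such path, found by starting from the corner $x$ and always taking the leftmost parent edge.
Cutting along this path, with both pieces keeping a copy of it, yields slices with profiles $\omega$ and $\omega'$ and inverts the gluing.

(ii) The left side followed by the base is a geodesic, so it coincides with the right side.
The contour thus runs along a path and back, and the map is this path.

(iii) The new edge is a parent edge of a vertex of depth $h$, which is not on the right side. So a closure is a slice, and it differs from $\mathfrak{e}_h$ because it has an inner face.
Conversely, let $e$ be the base edge of $\slice\in\slices(h,h-1)$.
In view of the depths, $e$ can appear a second time on the contour only as the last edge of the left side.
In that case the rest of the left side is a geodesic between the ends of the right side, so $\slice=\mathfrak{e}_h$ as in (ii).
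Otherwise $e$ borders an inner face, of degree $2p$ say, and its deeper endpoint has another parent edge on the left side.
Deleting $e$ then leaves the unique slice with closure $\slice$, whose base consists of the other $2p-1$ sides of that face.
\end{proof}

Call two slices \emph{equivalent} if they have the same profile and the same boundary metric, taken on all outer corners including those of the sides.
Write $\cls{\slice}$ for the class of $\slice$, and let $E(\omega)$ be the free $\mathbb{Q}[[q]]$-module on the finitely many classes in $\slices(\omega)$.

A shortest path between outer corners of $\slice\slice'$ splits at the seam into shortest paths between outer corners of $\slice$ or of $\slice'$.
Hence $\cls{\slice\slice'}$ is determined by $\cls{\slice}$ and $\cls{\slice'}$.
Splitting at the new edge shows likewise that $\cls{\Close(\slice)}$ is determined by $\cls{\slice}$.
So gluing extends to a bilinear product $E(\omega)\times E(\omega')\to E(\omega\omega')$, and closure extends to a linear mapping.

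Given a sequence $Z=(Z_h)_{h\geq1}$ with $Z_h\in E(h,h-1)$, let $Z^\omega\in E(\omega)$ be the ordered product with a factor $\cls{\mathfrak{u}_h}$ for each step $h-1\to h$ of $\omega$ and a factor $Z_h$ for each step $h\to h-1$.
Weights multiply under gluing, so parts (i) and (ii) give
\begin{equation}
  \sum_{\slice\in\slices(\omega)}w(\slice)\cls{\slice}=R^\omega,
  \qquad\text{where}\quad R_h\coloneqq\sum_{\slice\in\slices(h,h-1)}w(\slice)\cls{\slice}.
  \label{eq:product}
\end{equation}

\begin{lemma}\label{lem:equation}
The sequence $R$ is the unique solution $Z$ of
\begin{equation}
  \sum_{p\geq1}v_p\sum_{\omega\in\walks_{2p-1}(h,h-1)}\Close(Z^\omega)=\cls{\mathfrak{e}_h}\qquad\text{for all }h\geq1.\label{eq:sliceeq}
\end{equation}
\end{lemma}

\begin{proof}
Closing a slice with profile $(h,h-1)$ only doubles its base edge, so $\Close(Z_h)=Z_h$.
Thus \eqref{eq:sliceeq} reads
\[
  Z_h=\cls{\mathfrak{e}_h}+\sum_{p\geq1}t_{2p}\sum_{\omega\in\walks_{2p-1}(h,h-1)}\Close(Z^\omega).
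\]
This holds for $Z=R$ by Proposition~\ref{prop:slices}(iii) and \eqref{eq:product}.
Since $t_{2p}=O(q)$, two solutions that agree modulo $q^N$ also agree modulo $q^{N+1}$.
\end{proof}

\subsection{Gluing ladders}\label{sec:ladders}

A \emph{history} with profile $\omega$ is a sequence of sets $X=(X_0,\ldots,X_m)$ with $X_0=\interval{1,\omega_0}$ that evolves as follows.
If the $s$th step of $\omega$ is $+1$, then $X_s$ arises from $X_{s-1}$ by inserting the new largest element $\omega_0+s$.
If it is $-1$, then $X_s$ arises by removing any one element.
A \emph{crossing} of $X$ is a pair $c<c'$ such that $c$ is removed while $c'$ is present, and $\intersec(X)$ is the number of crossings.
Let $\hist_m(a,b)$ be the set of histories with profile in $\walks_m(a,b)$.
These are a form of the classical Hermite histories \cite{Flajolet,Viennot}, which also underlie the transfer matrix of DSSYK \cite{BNS}.

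The \emph{initial segments} of a finite set of integers consist of its $i$ smallest elements, for $i=0,1,\ldots$\,. We view them as the vertices of a path rooted at $\emptyset$.
To the $s$th step of a history we associate a slice whose left side is the path of $X_{s-1}$ and whose right side is the path of $X_s$, with their common part identified.
\begin{itemize}
  \item For an insertion nothing is added, and the slice is $\mathfrak{u}_h$ with $h=|X_s|$.
  \item For the removal of $c$, we add a \emph{rung} from $A$ to $A\setminus\{c\}$ for each initial segment $A$ of $X_{s-1}$ that has an element larger than $c$. The base is the edge from $X_{s-1}$ to $X_s$.
\end{itemize}
In the second case, let $h=|X_{s-1}|$ and let $j$ be the number of elements of $X_{s-1}$ larger than $c$.
The map is a strip of $j$ squares hanging from a path (Figure~\ref{fig:ladder}), which we call the \emph{ladder} $\ladder_{h,j}$.
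It belongs to $\slices(h,h-1)$, because depth equals cardinality and a rung is a parent edge of a set containing $c$, which is not on the right side.
Note that $\ladder_{h,0}=\mathfrak{e}_h$.

Let $\slice(X)$ be the gluing of the slices associated with the steps of $X$, and set
\[
  L_h=\sum_{j=0}^{h-1}q^j\cls{\ladder_{h,j}}.
\]
A history with given profile amounts to a choice of $j$ at each removal, and this removal creates $j$ crossings. Hence
\begin{equation}
  L^\omega=\sum_{X\text{ with profile }\omega}q^{\intersec(X)}\cls{\slice(X)}.\label{eq:ladderproduct}
\end{equation}

Each vertex of $\slice(X)$ is labelled by an initial segment of some $X_s$.
The next lemma is a version of the familiar fact that the distance between two regions of a pseudoline arrangement is the number of lines separating them.

\begin{lemma}\label{lem:hamming}
Vertices of $\slice(X)$ with labels $A$ and $B$ are at distance $|A\sd B|$, the size of their symmetric difference.
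\end{lemma}

\begin{proof}
Adjacent labels differ in one element, so the distance is at least $|A\sd B|$.
We find a path of this length by induction, starting from the path of $X_0$ and gluing on one step at a time.
For two vertices on the path of the same $X_s$ the claim is clear.
So let $B$ be a vertex created at step $s$ and let $A$ be an older one.

If step $s$ inserts $c$, then $c\in B\setminus A$, and $B\setminus\{c\}$ is an older neighbour of $B$.
If it removes $c$ and $c\in A$, then $B\cup\{c\}$ is an older neighbour of $B$.
In both cases, moving to this neighbour lowers $|A\sd B|$ by one, and induction applies.

Suppose finally that step $s$ removes $c$ and $c\notin A$.
Elements appear in increasing order, so any $X_r$ with $r<s$ that has an element larger than $c$ also contains $c$.
As $A$ is an initial segment of some $X_r$ with $r<s$, it has no element larger than $c$.
Now move from $B$ towards the root along the path of $X_s$, dropping the elements larger than $c$ one by one.
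Each move lowers $|A\sd B|$ by one, and we arrive at an older vertex.
\end{proof}

For $X\in\hist_m(h,h-1)$, let $D(X)=\interval{1,h-1}\setminus X_m$ record which of the initial elements other than $h$ are removed.
This is all that is needed to know the boundary metric after closure.

\begin{lemma}\label{lem:closure}
For $X\in\hist_m(h,h-1)$, the class $\cls{\Close(\slice(X))}$ depends only on $h$ and $D(X)$.
If $D(X)=\emptyset$, it equals $\cls{\mathfrak{e}_h}$.
\end{lemma}

\begin{proof}
The outer corners of the closure lie at $A_i=\interval{1,i}$ for $0\leq i\leq h$ on the left side, and at the initial segments $B_j$ of $X_m$ of size $0\leq j\leq h-1$ on the right side.
Distances along one side are differences of depths, and so are the distances from $A_h$, which is now adjacent to $B_{h-1}$.
For $i<h$, a shortest path from $A_i$ to $B_j$ avoids the new edge or passes through $A_h$.
By Lemma~\ref{lem:hamming} its length is
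\[
  \min\big(i+j-2|A_i\cap B_j|,\ (h-i)+(h-j)\big).
\]
Since $A_i\cap X_m=A_i\setminus D(X)$ is an initial segment of $X_m$, we have $|A_i\cap B_j|=\min(|A_i\setminus D(X)|,j)$.
This proves the first claim.
For the second, take the one-step history that removes $h$, whose slice is $\mathfrak{e}_h$.
\end{proof}

\section{Enumeration}

\subsection{What do we need from the weights?}\label{sec:weights}

Apart from \eqref{eq:order}, the weights enter only through the following scalar identity, which involves neither maps nor metrics.

\begin{lemma}\label{lem:weights}
For every $h\geq1$,
\[
  \sum_{p\geq1}v_p\sum_{X\in\hist_{2p-1}(h,h-1)}q^{\intersec(X)}=1.
\]
\end{lemma}

The matrix formulation in the proof is that of \cite{BDG}.
The products in \eqref{eq:closedform} occur in work of Miyagawa \& Speicher \cite[Sec.~3]{MS}, as the matrix entries of the dual operator of a $q$-Gaussian variable.

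\begin{proof}
Write $[h]=1+q+\cdots+q^{h-1}$.
Let $Q$ be the matrix indexed by $\mathbb{Z}_{\geq0}$ whose nonzero entries are $Q_{h-1,h}=1$ and $Q_{h,h-1}=[h]$.
The sum of $q^{\intersec(X)}$ over $\hist_m(a,b)$ is $(Q^m)_{a,b}$, so we must show that $Y=V_q'(Q)$ has $Y_{h,h-1}=1$.
This is the case $k=1$ of the claim that
\begin{equation}
  y_k(b)\coloneqq Y_{b+2k-1,\,b}=(-1)^{k-1}q^{\binom k2}\prod_{i=1}^{k-1}[b+i]\qquad\text{for }k\geq1,\ b\geq0.\label{eq:closedform}
\end{equation}
We check that the two sides obey the same recurrence and have the same limit as $b\to\infty$.

The entry $(b+2k,b)$ of the identity $QY=YQ$ reads
\begin{equation}
  y_{k+1}(b)+[b+2k]\,y_k(b)=y_{k+1}(b-1)+[b+1]\,y_k(b+1),\label{eq:recurrence}
\end{equation}
where $y_{k+1}(-1)=0$, in agreement with $[0]=0$.
If we substitute the right-hand side of \eqref{eq:closedform} and divide by its value at $(k,b)$, then \eqref{eq:recurrence} becomes
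\[
  -q^k[b+k]+[b+2k]=-q^k[b]+[b+k],
\]
and both sides of this equal $[k]$.

As $h\to\infty$ we have $[h]\to\rho\coloneqq1/(1-q)$.
So as $b\to\infty$, the series $y_k(b)$ tends to the coefficient of $z^{1-2k}$ in $V_q'(z+\rho/z)$.
By \eqref{eq:potential}, with $u=z/\sqrt{\rho}$,
\[
  V_q'(z+\rho/z)=\sum_{\ell\geq1}(-1)^{\ell-1}q^{\binom{\ell}{2}}\big(\rho^{-\ell}z^{2\ell-1}+\rho^{\ell-1}z^{1-2\ell}\big).
\]
The limit is therefore $(-1)^{k-1}q^{\binom k2}\rho^{k-1}$, as it is for the right-hand side of \eqref{eq:closedform}.

Now fix $N$ and let $\Delta_k(b)$ be the difference of the two sides of \eqref{eq:closedform} modulo $q^N$.
Only the terms $v_pQ^{2p-1}$ with $p\geq k$ contribute to $y_k$, so $\Delta_k=0$ for large $k$ by \eqref{eq:order}.
If $\Delta_{k+1}=0$, then \eqref{eq:recurrence} gives $[b+2k]\,\Delta_k(b)=[b+1]\,\Delta_k(b+1)$.
Since $[b+2k]$ is invertible and $\Delta_k(b)=0$ for large $b$, it follows that $\Delta_k=0$.
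Downward induction on $k$ proves \eqref{eq:closedform}.
\end{proof}

\subsection{Main slice identity}\label{sec:identity}

\begin{proposition}\label{prop:ladders}
For every $h\geq1$ we have $R_h=L_h$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:equation} it suffices to check that $L$ solves \eqref{eq:sliceeq}.
Expand its left-hand side by \eqref{eq:ladderproduct} and group the histories according to $D(X)$.
The group of $D\subseteq\interval{1,h-1}$ has total weight
\[
  W_h(D)=\sum_{p\geq1}v_p\sum_{\substack{X\in\hist_{2p-1}(h,h-1)\\ D(X)=D}}q^{\intersec(X)}.
\]
By Lemma~\ref{lem:closure} we are done if $W_h(\emptyset)=1$ and $W_h(D)=0$ for $D\neq\emptyset$.

Let $k=|D|$.
The elements of $K=\interval{1,h-1}\setminus D$ are present throughout every history in the group.
Erasing them, and renumbering the other elements in an order-preserving way, is a bijection onto the histories $X'\in\hist_{2p-1}(k+1,k)$ with $D(X')=\interval{1,k}$, for each $p$.
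The crossings that disappear are the pairs $c<c'$ with $c\in D$ and $c'\in K$, and their number $\nu_h(D)$ does not depend on the history.
Hence
\[
  W_h(D)=q^{\nu_h(D)}\,\gamma_{|D|},\qquad\text{where}\quad\gamma_k\coloneqq W_{k+1}(\interval{1,k}).
\]
Lemma~\ref{lem:weights} now says that
\[
  \sum_{D\subseteq\interval{1,h-1}}q^{\nu_h(D)}\,\gamma_{|D|}=1\qquad\text{for all }h\geq1.
\]
The exponent vanishes for the empty set and for the full set.
Taking $h=1$ gives $\gamma_0=1$.
If $h\geq2$ and $\gamma_k=0$ for $0<k<h-1$, the equation reduces to $1+\gamma_{h-1}=1$.
So $\gamma_k=0$ for all $k\geq1$, as required.
\end{proof}

The first cancellation occurs for $h=2$ and $D=\{1\}$.
There the history $(\{1,2\},\{2\})$ contributes $qv_1=q+O(q^2)$, while the history $(\{1,2\},\{1\},\emptyset,\{5\})$ contributes $v_2=-q+O(q^2)$.
Both closures have the boundary metric of a square.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

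\begin{proof}[Proof of Theorem~\ref{thm:main}]
The empty diagram corresponds to the one-vertex map, of weight $1$, so let $n\geq1$.
Proposition~\ref{prop:ladders} together with \eqref{eq:product} and \eqref{eq:ladderproduct} shows that for every walk $\omega$,
\begin{equation}
  \sum_{\slice\in\slices(\omega)}w(\slice)\cls{\slice}=\sum_{X\text{ with profile }\omega}q^{\intersec(X)}\cls{\slice(X)}.\label{eq:general}
\end{equation}

Histories $X\in\hist_{2n}(0,0)$ are in bijection with chord diagrams $\chi\in\chords_{2n}$: the pair $\{c,s\}$ is a chord when $c$ is removed at step $s$.
The crossings of $X$ are those of $\chi$, so $\intersec(X)=\intersec(\chi)$.
The corner $s+\tfrac12$ of $\slice(X)$ has label $X_s$, which lists the chords passing over $s+\tfrac12$ by their smaller endpoints.
A chord crosses $\{r+\tfrac12,s+\tfrac12\}$ exactly when it passes over just one of these two points.
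Lemma~\ref{lem:hamming} therefore gives
\[
  d_{\slice(X)}(r+\tfrac12,s+\tfrac12)=|X_r\sd X_s|=d_\chi(r+\tfrac12,s+\tfrac12).
\]
The profile of a map in $\maps_{2n}$ can be read from its boundary metric, so the class $\cls{\slice(X)}$ is exactly $\maps_\chi$.

Different diagrams give different classes.
Indeed, for $a<b$ in $\interval{1,2n}$, with $2n+\tfrac12$ read as $\tfrac12$, the quantity
\[
  d_\chi(a-\tfrac12,b-\tfrac12)+d_\chi(a+\tfrac12,b+\tfrac12)-d_\chi(a-\tfrac12,b+\tfrac12)-d_\chi(a+\tfrac12,b-\tfrac12)
\]
receives $2$ from the chord $\{a,b\}$, if present, and $0$ from every other chord.

Now take $\omega$ to be the profile of the history of $\chi$, and compare the coefficients of the class $\maps_\chi$ in \eqref{eq:general}.
By \eqref{eq:mapsareslices} the left-hand side gives $\sum_{\map\in\maps_\chi}w(\map)$, and the right-hand side gives $q^{\intersec(\chi)}$.
\end{proof}

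\end{document}
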